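\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title{Optimal energy decay of disturbances\\
of a time-dependent Navier-Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a Navier-Stokes flow in $\R^n$, small in
$L^\infty(0,\infty;L^{n,\infty})$. For $n=3,4$, Hishida and Schonbek proved
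that finite energy disturbances of $V$ inherit the $L^2$ decay of the
linearized flow up to the rate $t^{-n/4-1/2+\varepsilon}$, provided $V$ is
small depending on $\varepsilon$. We show that $\varepsilon$ cannot be removed
and that its optimal size is comparable to the norm of $V$. The upper bound
holds for all $n\ge3$ and for $V$ with values in the larger space of multipliers
from $\dot H^1$ to $L^2$. For self-similar and homogeneous stationary flows we
obtain the exact rate from the spectrum of a matrix. A loss occurs for an
unforced self-similar flow, while small Landau solutions have the rate $t^{-5/4}$.
\end{abstract}

\section{Introduction}

A viscous incompressible fluid filling $\R^n$, $n\ge3$, obeys
\begin{equation}
\partial_tw+w\cdot\nabla w=\Delta w-\nabla\pi+g,\qquad \dv w=0.
\label{NS0}
\end{equation}
We fix a solution $V(x,t)$, the basic flow, and add to its initial value a
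solenoidal field $u_0$ of finite but arbitrarily large energy. The disturbance
$u=w-V$ satisfies
\begin{equation}
\begin{split}
&\partial_tu+u\cdot\nabla u=\Delta u-\dv(V\otimes u+u\otimes V)-\nabla p,\\
&\dv u=0,\qquad u(\cdot,0)=u_0 .
\end{split}
\label{NS}
\end{equation}
The question is how fast $\|u(t)\|_2$ tends to zero when $V$ is small in a
scale invariant space. Self-similar, time-periodic and Landau solutions are the
main examples.

For $V=0$, algebraic rates go back to the Fourier splitting method of Schonbek
\cite{S}. Wiegner \cite{W} proved that $\|e^{t\Delta}u_0\|_2=O(t^{-\alpha})$
implies
\begin{equation}
\|u(t)\|_2=O(t^{-\beta}),\qquad \beta=\min\Big\{\frac n4+\frac12,\ \alpha\Big\}.
\label{wiegner}
\end{equation}
The exponent $n/4+1/2$ is optimal, see Miyakawa and Schonbek \cite{MS}. For the
converse implication see \cite{BPZ} and the references there.

Karch and Pilarczyk \cite{KP} proved the energy stability of small Landau
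solutions, with rates for $u_0\in L^q\cap L^2$, $6/5<q<2$. Karch, Pilarczyk and
Schonbek \cite{KPS} obtained stability for time-dependent flows in several
critical spaces, including Morrey spaces, and anticipated algebraic rates.
Bradshaw and Palmer \cite{BP} recently extended the stability to other domains.
The best rate known to us for time-dependent critical flows is that of
Hishida and Schonbek \cite[Theorem 2.3]{HS}. Let $n=3,4$ and $\varepsilon>0$, and
let the norm of $V$ in $L^\infty(0,\infty;L^{n,\infty})$ be at most
$\delta(\varepsilon)$. If the linearized flow decays like $t^{-\alpha}$, then
\eqref{wiegner} holds with $n/4+1/2$ replaced by $n/4+1/2-\varepsilon$. They
attribute $\varepsilon$ to the method, and point to an open $L^1$ estimate which
would remove it. They also ask whether the linearized flow can be replaced by
the heat flow in the hypothesis.

We settle these questions. First, we prove the estimate with
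$\varepsilon=\kappa(n)\|V\|$, in every dimension $n\ge3$ and for a class of basic
flows containing all the spaces listed in \cite[Section 3]{KPS}. The loss
disappears under a Dini condition at large scales. Second, for scale invariant
$V$ we find the exact rate. It is governed by a linear map $\Lambda$ on
symmetric traceless matrices. Third, we compute $\Lambda$ in examples. For an
unforced self-similar flow it has a positive eigenvalue comparable to $\|V\|$.
Thus \eqref{wiegner} is false in general, and our loss has the optimal order.
For small Landau solutions \eqref{wiegner} is true and sharp. Finally, the heat
flow hypothesis, which suffices for $\alpha<1$ by \cite{HS}, is insufficient for
every $\alpha\ge1$. We do not determine the best constant $\kappa$, and we do
not treat $n=2$.

From \cite{HS} we keep the evolution operator and the combination of duality
with Fourier splitting. The energy inequality for the nonlinear part follows
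\cite{BM,HS}. In place of Lorentz space estimates we study the strain of the
adjoint flow, since both the basic flow and the nonlinearity see only this part
of its gradient. We control the strain on parabolic cylinders by an iteration of
Campanato type. At each scale it is close to a constant matrix, and $\Lambda$
describes the drift of this matrix from one scale to the next. The idea that a
finite-dimensional system decides Lipschitz regularity appears for elliptic
equations in Maz'ya and McOwen \cite{MM}. The steady spectral problem around small
Landau solutions was analyzed by Jia and \v Sver\'ak \cite{JS}. The eigenvalues
\eqref{landau-ev} are the adjoint counterpart of theirs, and we claim no priority
for them, although we compute them directly.

Section \ref{result} states the results. Sections \ref{evo} and \ref{lin}
contain the linear theory, and Section \ref{nonlin} proves the general upper
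bound. Scale invariant flows are studied in Section \ref{scale} and the examples
in Section \ref{ex}.

\section{Main results}
\label{result}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$ and $\langle\cdot,\cdot\rangle$
for scalar products and duality pairings. The spaces $L^2_\sigma$ and
$H^1_\sigma$ are the closures of the space $C^\infty_{0,\sigma}$ of solenoidal test
fields, and $P$ is the Helmholtz projection. We put $Dw=\nabla w+(\nabla w)^T$
and denote by $\Sy$ the space of symmetric traceless $n\times n$ matrices, with
scalar product $A:B$. Constants $C$ depend only on $n$ unless the context says
otherwise. Constants implied by $O(\cdot)$ and $\simeq$ as $t\to\infty$ may depend
on all the data.

Let $\CM$ be the space of fields $W\in L^2_{loc}$ such that
\[
\|Wf\|_2\le\|W\|_\CM\|\nabla f\|_2\qquad(f\in H^1),
\]
where $\|W\|_\CM$ is the least such constant. We have $L^{n,\infty}\subset\CM$ by
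the H\"older and Sobolev inequalities in Lorentz spaces. The basic flow is
assumed to be measurable, with
\begin{equation}
\dv V=0,\qquad \|V\|:=\esssup_{t>0}\|V(t)\|_\CM\le\frac14 .
\label{basic}
\end{equation}
Testing with a cut-off function gives
$\int_{B_R(x_0)}|V(t)|^2\le C\|V\|^2R^{n-2}$. Hence
\[
\omega(R):=\sup_{x_0}\Big(R^{-n}\int_0^{R^2}\!\!\int_{B_R(x_0)}|V|^2\,dx\,dt\Big)^{1/2}
\le C\|V\| .
\]
The linear part of \eqref{NS} is given by the form
\[
a(t;u,w)=\langle\nabla u,\nabla w\rangle-\langle u,(Dw)V(t)\rangle
\qquad(u,w\in H^1_\sigma).
\]
Its evolution operator on $L^2_\sigma$ is denoted by $T(t,s)$, see Section \ref{evo}.

A weak solution of \eqref{NS} is a field $u\in C_w([0,\infty);L^2_\sigma)$ with
$\nabla u\in L^2_{loc}([0,\infty);L^2)$ such that
\[
\langle u(t),\phi\rangle+\int_0^t\big[a(\tau;u,\phi)
+\langle u\cdot\nabla u,\phi\rangle\big]d\tau=\langle u_0,\phi\rangle
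\qquad(t\ge0,\ \phi\in C^\infty_{0,\sigma}).
\]
As in \cite{HS}, we consider weak solutions with the strong energy inequality
\begin{equation}
\begin{split}
&\|u(t)\|_2^2+2\int_s^ta(\tau;u,u)\,d\tau\le\|u(s)\|_2^2\\
&\text{for $s=0$ and a.e. $s>0$, and all $t\ge s$.}
\end{split}
\label{SEI}
\end{equation}
We write $v(t)=T(t,0)u_0$ for the linearized flow.

\begin{theorem}
\label{main}
Let $n\ge3$. There are constants $\delta_1,\kappa>0$, depending only on $n$ and with
$\kappa\delta_1\le1/8$, such that the following holds. Assume \eqref{basic} and
$\|V\|\le\delta_1$. Let $u_0\in L^2_\sigma$, and let $u$ be any weak solution
with \eqref{SEI}.
\begin{enumerate}
\item As $t\to\infty$, $\|u(t)\|_2\to0$ and $\|u(t)-v(t)\|_2=o(t^{-n/4+1/2})$.
\item Let $0<\varepsilon\le1/8$ and $\varepsilon\ge\kappa\|V\|$. If
\begin{equation}
\|v(t)\|_2=O(t^{-\alpha})
\label{top}
\end{equation}
for some $\alpha>0$, then
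\begin{gather}
\|u(t)\|_2=O(t^{-\beta}),\qquad
\beta=\min\Big\{\frac n4+\frac12-\varepsilon,\ \alpha\Big\},
\label{rate}\\
\|u(t)-v(t)\|_2=O\big(t^{-\frac n4-\frac12+\varepsilon}
+t^{-\frac n4+\frac12-2\alpha}\big).
\label{diff}
\end{gather}
The same is true with $u$ and $v$ interchanged.
\item If \eqref{top} holds with $\alpha>1/2$, then
\[
\|u(t)-v(t)\|_2=O\Big(t^{-\frac n4-\frac12}
\exp\Big(\kappa\int_1^{\sqrt t}\omega(R)\frac{dR}R\Big)\Big).
\]
In particular \eqref{top} implies \eqref{wiegner} whenever
$\int_1^\infty\omega(R)\,dR/R<\infty$.
\end{enumerate}
\end{theorem}

The last condition holds, for instance, if $V$ also belongs to
$L^\infty(0,\infty;L^p)$ for some $p\in[2,n)$. Note that the term containing
$\alpha$ in \eqref{diff} has no loss, unlike the corresponding term in \cite{HS}.

\begin{corollary}
\label{cor}
Let $V$, $u$ and $\varepsilon$ be as in Theorem \ref{main}. If $u_0\in L^q$ with
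$1\le q<2$, then $\|u(t)\|_2=O(t^{-\frac n2(\frac1q-\frac12)})$. If
$(1+|x|)u_0\in L^1$, then $\|u(t)\|_2=O(t^{-\frac n4-\frac12+\varepsilon})$.
\end{corollary}

We next consider scale invariant flows,
\begin{equation}
V(x,t)=t^{-1/2}U(x/\sqrt t),\qquad\dv U=0,\qquad
\delta:=\esssup_x|x||U(x)|<\infty.
\label{inv}
\end{equation}
These include stationary flows homogeneous of degree $-1$. Hardy's inequality
gives $\|V\|\le C\delta$. For small $\delta$ we construct in Section \ref{scale} a
linear map $\Lambda:\Sy\to\Sy$ with
\begin{equation}
\big|\Lambda A-2[De^{\Delta}P(AU)](0)\big|\le C\delta^2|A| .
\label{first}
\end{equation}
Let $\mu$ be the largest real part of its eigenvalues. Let $m+1$ be the size of
the largest Jordan block among those whose eigenvalue has real part $\mu$. Put
\[
\Theta(t)=\max_{1\le\ell\le\sqrt t}\|\ell^\Lambda\|\quad(t\ge1),\qquad
\Theta(t)=1\quad(t<1).
\]
Then $\Theta(t)\simeq t^{\mu/2}(\log t)^m$ if $\mu\ge0$, and $\Theta$ is bounded
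if $\mu<0$.

\begin{theorem}
\label{exact}
Let $n\ge3$. There is $\delta_2=\delta_2(n)>0$ such that the following holds under
\eqref{inv} with $\delta\le\delta_2$.
\begin{enumerate}
\item If \eqref{top} holds with $\alpha>1/2$, then every weak solution with
\eqref{SEI} satisfies
\[
\|u(t)-v(t)\|_2=O\big(t^{-\frac n4-\frac12}\Theta(t)\big).
\]
\item Suppose $\mu\ge0$. There is $h\in C^\infty_{0,\sigma}$ with
$\|T(t,0)h\|_2=O(t^{-\frac n4-\frac34})$ such that, for all sufficiently small
$\eta>0$, every weak solution with \eqref{SEI} and $u_0=\eta h$ satisfies
\[
\|u(t)\|_2\simeq t^{-\frac n4-\frac12+\frac\mu2}(\log t)^m\qquad(t\to\infty).
\]
\item Suppose $\Theta$ is bounded. Then assertion 1 remains true for any
solenoidal basic flow $\widetilde V(x,t)$ with $|\widetilde V|\le\delta_2/|x|$ and
$|\widetilde V-V|\le K|x|^{-1-\gamma}$ for some $K,\gamma>0$.
\end{enumerate}
\end{theorem}

To state the examples, put
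\[
B=\operatorname{diag}(-1,\dots,-1,n-1),\qquad
W(x)=(n-2)\frac{Bx}{|x|^2}+2\frac{(x\cdot Bx)\,x}{|x|^4}.
\]
The field $W$ is solenoidal and homogeneous of degree $-1$. For $n=3$, write
$r=|x|$, $e_r=x/r$ and $c=x_3/r$. The Landau solution with parameter
$\nu\in(0,1)$ is
\begin{equation}
U=\frac2r\Big[\Big(\frac{1-\nu^2}{(1-\nu c)^2}-1\Big)e_r
+\frac{\nu}{1-\nu c}(e_3-ce_r)\Big].
\label{landau}
\end{equation}

\begin{theorem}
\label{examples}
Let $n\ge3$ and let $\nu>0$ be sufficiently small.
\begin{enumerate}
\item Let $V$ be the small self-similar solution of \eqref{NS0} with $g=0$ and
initial value $\nu W$. Then $\delta\le C\nu$, and $\Lambda$ has the real eigenvalue
$\frac{n(n-2)}{n+4}\nu+O(\nu^2)$. For the stationary field $V=\nu W$ it has the
real eigenvalue $\frac{2n(n-2)}{n+4}\nu+O(\nu^2)$. In both cases there is
$u_0\in C^\infty_{0,\sigma}$ for which \eqref{top} holds with $\alpha=n/4+3/4$,
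while \eqref{rate} fails for every $\varepsilon\le\nu/8$.
\item Let $n=3$ and let $V$ be given by \eqref{landau}. Then $\Lambda$ is
diagonalizable. Its eigenvalues are $0$ and the double eigenvalues
\begin{equation}
\lambda_1=-\tfrac1{15}\nu^2+O(\nu^3),\qquad\lambda_2=-\tfrac4{15}\nu^2+O(\nu^3).
\label{landau-ev}
\end{equation}
Hence \eqref{top} implies \eqref{wiegner}, and the rate $t^{-5/4}$ is attained.
\item There is a smooth solenoidal $V$ with $|V(x,t)|\le C\nu/(1+|x|)$ which has
the following property. For every $\alpha\ge1$ there is an arbitrarily small
$u_0\in L^2_\sigma\cap L^\infty$ with $\|e^{t\Delta}u_0\|_2=O(t^{-\alpha})$ such that
no weak solution with \eqref{SEI} satisfies $\|u(t)\|_2=O(t^{-\min\{\alpha,9/8\}})$.
\end{enumerate}
\end{theorem}

All these flows belong to the class of \cite{HS}, with norm $O(\nu)$. So the least
loss which is valid for all basic flows of norm at most $\delta$ lies between
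$\delta/C$ and $C\delta$, whether the norm is taken in $\CM$ or in $L^{n,\infty}$.
Assertion 3 answers the question in \cite[Remark 2.2]{HS}. Assertion 2 combined with
Theorem \ref{exact}(3) gives \eqref{wiegner} for small flows which approach a Landau
solution at a power rate as $|x|\to\infty$. This is the far-field behavior found for
small steady flows in \cite{KS} and for small time-periodic flows in \cite{KMT}.

\begin{remark}
Theorem \ref{main} concerns every solution with \eqref{SEI} and does not assert
existence. For $n=3$ and large data see \cite{KPS,BP}. In any dimension, such a
solution exists if $V$ is small in $L^\infty(0,\infty;L^{n,\infty})$ and
$u_0\in L^2_\sigma$ is small in $L^{n,\infty}$. Indeed, the Picard iterates stay
small in $L^\infty(0,\infty;L^{n,\infty})$ by Yamazaki's bilinear estimate \cite{Y}.
They therefore contract in the energy space, and the limit satisfies the energy
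equality. This covers all the lower bounds above.
\end{remark}

\section{Evolution operator}
\label{evo}

Under \eqref{basic} the form $a$ is bounded, measurable in $t$, and satisfies
$a(t;u,u)\ge\frac12\|\nabla u\|_2^2$. The construction of $T(t,s)$ and its adjoint
in \cite[Section 3]{HS}, based on the theorem of J.~L.~Lions, uses only these
properties and gives the following. For $f\in L^2_\sigma$, the function
$v(t)=T(t,s)f$ is the unique solution of
$\langle\partial_tv,\phi\rangle+a(t;v,\phi)=0$ $(\phi\in H^1_\sigma)$, $v(s)=f$, in the class
\begin{equation}
L^2(I;H^1_\sigma)\cap H^1(I;(H^1_\sigma)^*)\subset C(\overline I;L^2_\sigma)
\label{class}
\end{equation}
on bounded intervals $I$. It satisfies \eqref{SEI} with equality. For
$g\in L^2_\sigma$, the function $\varphi(s)=T(t,s)^*g$ is of class \eqref{class} on
$(0,t)$, and
\begin{equation}
-\partial_s\varphi-\Delta\varphi=P[(D\varphi)V],\qquad
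\|\varphi(s)\|_2^2+\int_s^t\|\nabla\varphi\|_2^2\,d\tau\le\|g\|_2^2 .
\label{adj}
\end{equation}

We use two standard facts about the Stokes system. The kernels of $De^{t\Delta}P$
and $e^{t\Delta}P\dv$ are odd in $x$, parabolically homogeneous of degree $-n-1$,
and satisfy Oseen's bound
\begin{equation}
|\partial_t^i\nabla^jk(x,t)|\le C_{ij}(|x|+\sqrt t)^{-n-1-j-2i}\qquad(t>0).
\label{oseen}
\end{equation}
Also, the solution of $\partial_tz-\Delta z=Pf$ with zero initial value satisfies
\begin{equation}
\sup_t\|z(t)\|_2^2+\int\|\nabla z\|_2^2\,dt\le C\int\|f\|_{\dot H^{-1}}^2dt .
\label{stokes}
\end{equation}
From now on $\|V\|\le\delta_1$, where $\delta_1$ will be decreased finitely many
times, depending only on $n$.

\begin{lemma}
\label{mult}
For $t>0$ and $g\in H^1$, the linearized flow satisfies
\[
\|v(t)g\|_2^2\le Ct^{-n/2}\|v(t/2)\|_2^2\big(\|g\|_2^2+t\|\nabla g\|_2^2\big).
\]
\end{lemma}

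\begin{proof}
By translation in time and scaling, it suffices to prove
$\|v(1)g\|_2\le C\|g\|_{H^1}$ when $\|v(0)\|_2=1$. Put $v=0$ for negative times. Fix
$x_0$, let $Q_r^-=B_r(x_0)\times(1-r^2,1)$, and set
\[
M(r)=r^{-n/2}\Big(\sup_{1-r^2\le\tau\le1}\|v(\tau)\|_{L^2(B_r(x_0))}
+\|\nabla v\|_{L^2(Q_r^-)}\Big)\le2r^{-n/2}.
\]
Let $F=V\otimes v+v\otimes V$. Cutting off $v$ gives
$\|F\|_{L^2(Q_r^-)}\le C\|V\|r^{n/2}M(2r)$.

Let $r\le1/2$ and consider Duhamel's formula for $v$. The heat flow contributes at
most $C$ to $M(r)$. By \eqref{stokes}, the part of $F$ in $Q^-_{2r}$ contributes at
most $C\|V\|M(4r)$. For $R=2^jr$, $j\ge2$, the part in $Q_R^-\setminus Q^-_{R/2}$
contributes at most $CR^{-n-1}\int_{Q_R^-}|F|\le C\|V\|M(2R)$, by \eqref{oseen}. Thus
\[
M(r)\le CS(2r),\qquad S(r):=1+\|V\|\sum_{j\ge0}M(2^jr).
\]
It follows that $S(r)\le(1+C\|V\|)S(2r)$. For small $\|V\|$ we get
$M(r)\le Cr^{-1/2}$, so $\int_{B_r(x_0)}|v(1)|^2\le Cr^{n-1}$ for $r\le1$.

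The kernel $G$ of $(1-\Delta)^{-1}$ satisfies $0\le G\le C|x|^{2-n}$. Hence
$\|G*|v(1)|^2\|_\infty\le C$. By Schur's test, $|v(1)|(1-\Delta)^{-1}|v(1)|$ is
bounded on $L^2$, and so is $|v(1)|(1-\Delta)^{-1/2}$.
\end{proof}

\begin{lemma}
\label{test}
Let $u$ be a weak solution and let $\varphi$ be of class \eqref{class} on $(s,t)$.
Suppose that $\|\varphi(\tau)g\|_2\le K\|g\|_{H^1}$ for a.e. $\tau$ and all
$g\in H^1$. Then
\[
\langle u,\varphi\rangle\Big|_s^t+\int_s^t\big[a(\tau;u,\varphi)
+\langle u\cdot\nabla u,\varphi\rangle\big]d\tau
=\int_s^t\langle u,\partial_\tau\varphi\rangle\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $J=e^{\eta\Delta}$. By density, $J\phi$ is an admissible test field for every
$\phi\in L^2_\sigma$. Since $u\cdot\nabla u\in L^2(s,t;L^1)$, this gives
$Ju\in H^1(s,t;H^1_\sigma)$. The product rule for $\langle Ju,\varphi\rangle$ yields
the identity with $J\varphi$ in place of $\varphi$. The linear terms converge as
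$\eta\to0$. The field $J\varphi$ satisfies the hypothesis with the same $K$.
Therefore $\|(J\varphi-\varphi)(\tau)g\|_2\to0$ for all $g\in H^1$, since this is
clear for bounded $g$. The nonlinear term converges by dominated convergence, with
majorant $CK\|u\|_{H^1}^2$.
\end{proof}

\section{Decay properties of the linearized flow}
\label{lin}

Let $k$ be the kernel of $De^{t\Delta}P$, extended by zero for $t\le0$. For
$z=(x,s)$ and $\zeta=(y,\sigma)$ in $\R^n\times[0,\infty)$ put
\[
k(z;\zeta)=k(x-y,\sigma-s),\qquad k*f(z)=\int k(z;\zeta)f(\zeta)\,d\zeta .
\]
The function $k*f$ has values in $\Sy$. The notation $\|\cdot\|_{L^2}$ will refer
to space-time. Given a base point $z_0=(x_0,s_0)$, we set
$Q_r=B_r(x_0)\times(s_0,s_0+r^2)$ and
\[
[E]_r=\Big(r^{-n-2}\int_{Q_r}|E|^2\Big)^{1/2},\qquad
\omega(r,z_0)=\Big(r^{-n}\int_{Q_r}|V|^2\Big)^{1/2}\le C\|V\| .
\]
If $|f|\le|E||V|$, then $\|f(s)\|_{\dot H^{-1}}\le\|V\|\|E(s)\|_2$. Hence
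\eqref{stokes} and the Schwarz inequality give
\begin{equation}
\|k*f\|_{L^2}\le C\|V\|\|E\|_{L^2},\qquad
\int_{Q_r}|f|\le r^{n+1}\omega(r,z_0)[E]_r .
\label{two}
\end{equation}
For $s>s_0$ we define the renormalized potential
\[
\CR_rf(z)=\int\big\{k(z;\zeta)-k(z_0;\zeta)1_{\{\zeta\notin Q_r\}}\big\}f(\zeta)\,d\zeta .
\]

\begin{lemma}
\label{pot}
Let $|f|\le|E||V|$ and $\sum_{j\ge0}2^{-j}[E]_{2^j}<\infty$. Then
\begin{equation}
[\CR_rf]_r\le C\|V\|\sum_{j\ge1}2^{-j}[E]_{2^jr}.
\label{potA}
\end{equation}
A change of $r$ or $z_0$ alters $\CR_rf$ by a constant. For $r/2\le r'\le r$,
\begin{equation}
\CR_rf-\CR_{r'}f=\int_{Q_r\setminus Q_{r'}}k(z_0;\zeta)f\,d\zeta,\qquad
|\CR_rf-\CR_{r'}f|\le C\omega(r,z_0)[E]_r .
\label{potB}
\end{equation}
These estimates and \eqref{two} do not use $\dv V=0$.
\end{lemma}

\begin{proof}
Estimate \eqref{potB} follows from \eqref{oseen} and \eqref{two}. By \eqref{two}
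and \eqref{potB}, the part of $f$ in $Q_{2r}$ contributes at most $C\|V\|[E]_{2r}$
to \eqref{potA}.

Now let $z\in Q_r$ and $\zeta\in Q_{2R}\setminus Q_R$, where $R=2^jr$ and $j\ge1$.
If $\sigma>s_0+r^2$, then $|k(z;\zeta)-k(z_0;\zeta)|\le CrR^{-n-2}$. In the
remaining slab $s_0<\sigma\le s_0+r^2$ both kernels are bounded by $CR^{-n-1}$. The
integral of $|V|^2$ over this slab is at most $C\|V\|^2r^2R^{n-2}$, so that of $|f|$
is at most $C\|V\|rR^n[E]_{2R}$. In both cases the contribution is at most
$C\|V\|(r/R)[E]_{2R}$. This proves \eqref{potA}.

Finally, $\CR_rf(z)-\CR_rf(z')=\int\{k(z;\zeta)-k(z';\zeta)\}f\,d\zeta$ does not
depend on $r$ or $z_0$.
\end{proof}

\begin{lemma}
\label{iter}
Let $|E_0|\le M$, and suppose that
\[
\CE(r):=M+\sum_{j\ge0}2^{-j}[E]_{2^jr}
\]
is finite and that $A(r):=E-E_0-\CR_r(EV)$ is constant. Then $|A(r)|\le C\CE(r)$,
and for $0<r\le d$,
\begin{equation}
\CE(r)\le C\CE(d)\exp\Big(C\int_r^d\omega(R,z_0)\frac{dR}R\Big)
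\le C\CE(d)(d/r)^{1/4}.
\label{gron}
\end{equation}
\end{lemma}

\begin{proof}
The bound for $A(r)$ follows from \eqref{potA}. Put $r_j=2^{-j}d$,
$\CE_j=\CE(r_j)$ and $\omega_j=\omega(r_j,z_0)$. By Lemma \ref{pot},
\[
|A(r_{j+1})-A(r_j)|\le C\omega_j\CE_j,\qquad
[E]_{r_{j+1}}\le CM+C|A(r_{j+1})|+C\|V\|\CE_j .
\]
We also have $\CE_{j+1}=M/2+[E]_{r_{j+1}}+\CE_j/2$. For small $\|V\|$ it follows that
\[
\CE_{j+1}\le\tfrac34\CE_j+y_{j+1},\qquad
y_j:=C\CE_0+C\sum_{i<j}\omega_i\CE_i .
\]
By induction $\CE_j\le4y_j$, and so $y_{j+1}\le(1+4C\omega_j)y_j$. For
$R\le R'\le2R$ we have $\CE(R)\le C\CE(R')$ and $\omega(R,z_0)\le C\omega(R',z_0)$.
This gives the first inequality in \eqref{gron}. The second holds for small $\|V\|$.
\end{proof}

For $t>0$ and $\psi\in L^2_\sigma$ with $\|\psi\|_2\le1$, we put
\begin{equation}
\varphi(s)=t^{\frac n4+\frac12}\,T(t,s)^*e^{t\Delta}\psi,\qquad E=D\varphi
\qquad(0\le s\le t),
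\label{phi}
\end{equation}
and extend $E$ by zero for $s>t$. Duhamel's formula for \eqref{adj} gives
\begin{equation}
E=E_0+k*(EV),\qquad
E_0(s)=t^{\frac n4+\frac12}De^{(2t-s)\Delta}\psi\,1_{\{s<t\}} .
\label{IE}
\end{equation}
Here $|E_0|\le C$ and $\|E\|_{L^2}\le Ct^{n/4+1/2}$. Thus Lemma \ref{iter} applies
at every base point, with
\begin{equation}
M=C,\qquad\CE(\sqrt t)\le C,\qquad A(r)=\int_{\zeta\notin Q_r}k(z_0;\zeta)EV\,d\zeta .
\label{start}
\end{equation}
We call a function $\rho(t,s)$ \emph{admissible} if, for all $t$ and $\psi$, a.e.
$s\in(0,t)$ and all $u\in H^1_\sigma$,
\begin{equation}
|\langle u\cdot\nabla u,\varphi(s)\rangle|
\le\rho(t,s)\big(\|u\|_2^2+\sqrt s\,\|u\|_2\|\nabla u\|_2\big).
\label{adm}
\end{equation}

\begin{proposition}
\label{key}
There are constants $C,\kappa$, depending only on $n$, such that
$\|\varphi(s)\|_\infty\le C\sqrt t$ for $0\le s\le t$ and both
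\[
C\exp\Big(\kappa\int_{\sqrt s}^{\sqrt t}\omega(R)\frac{dR}R\Big)
\qquad\text{and}\qquad C(t/s)^{\kappa\|V\|/2}
\]
are admissible. Moreover,
\begin{equation}
\|e^{\tau\Delta}E(s)\|_\infty\le C(t/\tau)^{\kappa\|V\|/2}
\qquad(0\le s\le t,\ 0<\tau\le t).
\label{moll}
\end{equation}
\end{proposition}

\begin{proof}
Fix $z_0=(x_0,s)$. By Duhamel's formula,
\[
e^{r^2\Delta}E(z_0)=e^{r^2\Delta}E_0(z_0)
+\int_{\sigma>s}k(x_0-y,r^2+\sigma-s)EV\,d\zeta .
\]
On $Q_r$ this kernel is bounded by $Cr^{-n-1}$. On $Q_{2R}\setminus Q_R$, $R\ge r$,
it differs from $k(z_0;\zeta)$ by at most $Cr^2R^{-n-3}$. By \eqref{two} the
integral differs from $A(r)$ by at most $C\CE(r)$. Hence
\begin{equation}
|e^{r^2\Delta}E(z_0)|\le C\CE(r).
\label{point}
\end{equation}
With \eqref{gron} and \eqref{start} this proves \eqref{moll} for a suitable
$\kappa$. Let $\rho_d=\sup_{x_0}\CE(d)$. Since $\Delta\varphi=\dv E$, we obtain from
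\eqref{point} and \eqref{gron}
\begin{equation}
\begin{split}
\|\varphi(s)-e^{d^2\Delta}\varphi(s)\|_\infty
&\le C\int_0^{d^2}\tau^{-1/2}\|e^{\tau\Delta/2}E(s)\|_\infty\,d\tau\\
&\le C\rho_d\int_0^{d^2}\tau^{-1/2}(d^2/\tau)^{1/8}d\tau\le C\rho_d\,d .
\end{split}
\label{rem}
\end{equation}
Take $d=\sqrt t$. Since $\|e^{t\Delta}\varphi(s)\|_\infty\le
Ct^{-n/4}\|\varphi(s)\|_2\le C\sqrt t$, this bounds $\|\varphi(s)\|_\infty$.

Next take $d=\sqrt s$ and write
\[
\langle u\cdot\nabla u,\varphi(s)\rangle
=-\tfrac12\langle u\otimes u,e^{s\Delta}E(s)\rangle
+\langle u\cdot\nabla u,\varphi(s)-e^{s\Delta}\varphi(s)\rangle .
\]
By \eqref{point} and \eqref{rem}, the function $C\rho_{\sqrt s}$ is admissible. We
estimate it by \eqref{gron} and \eqref{start}, noting that
$\omega(R,z_0)\le C\omega(2R)$ for $R\ge\sqrt s$. The assertion follows after
increasing $\kappa$.
\end{proof}

We fix $\kappa$ and require $\kappa\delta_1\le1/8$. The next lemma is a form of the
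Fourier splitting method \cite{S}.

\begin{lemma}
\label{split}
Let $z\in C_w([0,\infty);L^2)$ and $0\le g\in L^1_{loc}(0,\infty)$ satisfy
\begin{equation}
\|z(t)\|_2^2+\frac12\int_s^t\|\nabla z\|_2^2\,d\tau\le\|z(s)\|_2^2+\int_s^tg\,d\tau
\label{enz}
\end{equation}
for a.e. $s>0$ and all $t\ge s$. Put
\[
b(t)=\sup_{t/2\le s\le t}\|e^{s\Delta}z(s)\|_2+\Big(\int_{t/4}^tg\,d\tau\Big)^{1/2}.
\]
Let $H>0$ be continuous, with $H(s)\le MH(t)$ for $t\ge1$ and $t/4\le s\le t$. Then
\[
\sup_{t\ge1}\frac{\|z(t)\|_2}{H(t)}\le
C_M\Big(\sup_{1/4\le t\le1}\frac{\|z(t)\|_2}{H(t)}+\sup_{t\ge1}\frac{b(t)}{H(t)}\Big).
\]
If $b=o(H)$ as $t\to\infty$, then $\|z\|_2=o(H)$.
\end{lemma}

\begin{proof}
Splitting the frequencies at $|\xi|^2=N/s$ gives
\[
\|z(s)\|_2^2\le e^{2N}\|e^{s\Delta}z(s)\|_2^2+\frac sN\|\nabla z(s)\|_2^2 .
\]
We average \eqref{enz} over $s\in(t/2,t)$ and insert this inequality. Then we bound
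$\int_{t/2}^t\|\nabla z\|_2^2$ by \eqref{enz} with $s\in(t/4,t/2)$. The result is
\[
\|z(t)\|_2^2\le C_Nb(t)^2+\frac4N\sup_{t/4\le s\le t/2}\|z(s)\|_2^2 .
\]
With $N=16M^2$ we obtain
\[
\frac{\|z(t)\|_2}{H(t)}\le C_M\frac{b(t)}{H(t)}
+\frac12\sup_{t/4\le s\le t/2}\frac{\|z(s)\|_2}{H(s)},
\]
which implies both assertions.
\end{proof}

\begin{proposition}
\label{lindecay}
Let $u_0\in L^2_\sigma$. Then $\|v(t)\|_2\to0$. For $1\le q<2$,
\[
\|v(t)\|_2\le C(1+t)^{-\frac n2(\frac1q-\frac12)}(\|u_0\|_q+\|u_0\|_2).
\]
If $(1+|x|)u_0\in L^1$, then $\|v(t)\|_2=O(t^{-\frac n4-\frac12+\varepsilon})$ for
$\varepsilon$ as in Theorem \ref{main}.
\end{proposition}

\begin{proof}
We apply Lemma \ref{split} with $z=v$ and $g=0$, using
\begin{equation}
t^{\frac n4+\frac12}\|e^{t\Delta}v(t)\|_2
=\sup_{\|\psi\|_2\le1}|\langle u_0,\varphi(0)\rangle| .
\label{dual}
\end{equation}
Interpolation between $\|\varphi(0)\|_\infty\le C\sqrt t$ and
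$\|\varphi(0)\|_2\le t^{n/4+1/2}$ gives the $L^q$ estimate. Since
$\|T(t,0)\|\le1$, density then gives $\|v(t)\|_2\to0$.

For the last assertion, write
$\varphi(0)=e^{t\Delta}\varphi(0)-\int_0^t\dv e^{\tau\Delta}E(0)\,d\tau$. The first term
has gradient bounded by $C$. By \eqref{moll}, for $t\ge1$,
\[
|\varphi(x,0)-\varphi(0,0)|\le C|x|
+C\int_0^t\Big(\frac t\tau\Big)^{\varepsilon}
\min\Big\{\frac1{\sqrt\tau},\frac{|x|}\tau\Big\}d\tau
\le C_\varepsilon t^\varepsilon(1+|x|).
\]
An integrable solenoidal field has zero mean, so \eqref{dual} is $O(t^\varepsilon)$.
\end{proof}

\section{Energy decay of the Navier-Stokes flow}
\label{nonlin}

Let $u$ be a weak solution with \eqref{SEI}. From now on $w=u-v$, and
\[
Y(t)=\sup_{s\ge t}\big(\|u(s)\|_2+\|v(s)\|_2\big),\qquad
\CN(t)=\|u(t)\|_2^2+\sqrt t\,\|u(t)\|_2\|\nabla u(t)\|_2 .
\]
By \eqref{SEI}, $Y\le2\|u_0\|_2$ and $\int_\tau^\infty\|\nabla u\|_2^2\le Y(\tau)^2$.
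Thus $\int_\tau^{2\tau}\CN\le C\tau Y(\tau)^2$. Since $Y$ is nonincreasing,
summation over dyadic intervals gives
\begin{equation}
\int_0^t\chi\,\CN\,ds\le C\int_0^t\chi\,Y^2ds
\qquad\text{for every nonincreasing $\chi\ge0$.}
\label{NY}
\end{equation}
Lemma \ref{test} applies to the bounded field \eqref{phi}. By \eqref{adj} it gives
\begin{equation}
t^{\frac n4+\frac12}\langle e^{t\Delta}w(t),\psi\rangle
=-\int_0^t\langle u\cdot\nabla u,\varphi\rangle\,ds .
\label{low}
\end{equation}

\begin{lemma}
\label{enw}
The field $z=w$ satisfies \eqref{enz} with a function $g$ such that
\[
\Big(\int_{t/4}^tg\,d\tau\Big)^{1/2}\le Ct^{-\frac n4-\frac12}\int_0^tY^2ds .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{mult}, we may take $\varphi=v$ in Lemma \ref{test} when $s>0$. This gives
\[
\langle u,v\rangle\Big|_s^t+\int_s^t\big[a(\tau;u,v)+a(\tau;v,u)
+\langle u\cdot\nabla u,v\rangle\big]d\tau=0 .
\]
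Combining it with \eqref{SEI} and the energy equality for $v$, we find
\[
\|w(t)\|_2^2+2\int_s^ta(\tau;w,w)\,d\tau
\le\|w(s)\|_2^2+2\int_s^t\langle u\cdot\nabla u,v\rangle\,d\tau .
\]
We have $\langle u\cdot\nabla v,v\rangle=0$, by Lemma \ref{mult} and approximation of
$u$ in $H^1_\sigma$. Hence
$2\langle u\cdot\nabla u,v\rangle\le\frac12\|\nabla w\|_2^2+g$ with
$g=2\|\,|u||v|\,\|_2^2$. Lemma \ref{mult} yields
$\int_{t/4}^tg\le Ct^{1-n/2}Y(t/8)^4$, and $tY(t/8)^2\le8\int_0^tY^2$.
\end{proof}

Let $b$ be the function of Lemma \ref{split} for $z=w$. From \eqref{low},
Proposition \ref{key}, \eqref{NY} and Lemma \ref{enw} we obtain
\begin{equation}
b(t)\le Ct^{-\frac n4-\frac12}\int_0^t(t/s)^{\kappa\|V\|/2}\,Y(s)^2ds .
\label{b}
\end{equation}
Other admissible functions are used through the following proposition.

\begin{proposition}
\label{refined}
Let $\Omega\ge1$ be continuous and nondecreasing, and suppose that
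$\Omega(t)\max\{1,s^{-1/8}\}$ is admissible. If $Y(t)=O(t^{-\beta})$ with
$\beta>1/2$, then $\|w(t)\|_2=O(t^{-\frac n4-\frac12}\Omega(t))$.
\end{proposition}

\begin{proof}
The integral $\int_0^\infty\max\{1,s^{-1/8}\}Y^2ds$ is finite. By \eqref{low},
\eqref{NY} and Lemma \ref{enw}, $b=O(H)$ for $H(t)=t^{-n/4-1/2}\Omega(t)$. Lemma
\ref{split} applies to this $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Suppose $Y(t)\le K(1+t)^{-\theta}$ for some $\theta\ge0$. Since
$\kappa\|V\|/2\le\varepsilon/2$, the integral in \eqref{b} is at most
$C_\varepsilon K^2t^{\max\{\varepsilon,1-2\theta\}}$ for $t\ge1$. Lemma \ref{split} gives
\begin{equation}
\|w(t)\|_2\le C_\varepsilon(K+K^2)
(1+t)^{-\min\{\frac n4+\frac12-\varepsilon,\ \frac n4-\frac12+2\theta\}} .
\label{boot}
\end{equation}

Take $\theta=0$. Then \eqref{boot} and Proposition \ref{lindecay} give $Y(t)\to0$.
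By \eqref{b}, $b(t)=o(t^{-n/4+1/2})$, and Lemma \ref{split} proves assertion 1.

Now suppose that one of $\|u(t)\|_2$ and $\|v(t)\|_2$ is $O(t^{-\alpha})$. Since
$n/4-1/2\ge1/4$, estimate \eqref{boot} improves $\theta$ to at least
$\min\{\beta,\theta+1/4\}$. Starting from $\theta=0$, we reach $\theta=\beta$ in
finitely many steps. This proves \eqref{rate}, and one more use of \eqref{boot}
proves \eqref{diff}.

If $\alpha>1/2$, then $\beta>1/2$. Assertion 3 follows from Propositions \ref{key}
and \ref{refined}, because
$\exp(\kappa\int_{\sqrt s}^1\omega\,dR/R)\le s^{-1/8}$ for $s\le1$, after decreasing
$\delta_1$. For $\alpha\le1/2$, estimate \eqref{wiegner} is already contained in
\eqref{rate}. The corollary follows from Proposition \ref{lindecay}.
\end{proof}

The iteration above, with $\varepsilon=1/8$ and $\alpha=3/4\le n/4$, also gives the
uniform bound
\begin{equation}
Y(t)\le CK(1+t)^{-3/4}\qquad\text{if }K:=\|u_0\|_1+\|u_0\|_2\le1 .
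\label{unif}
\end{equation}

\section{Scale invariant basic flows}
\label{scale}

In this section the base point is the origin unless stated otherwise, and $\delta_2$
is small depending only on $n$. The first lemma does not need scale invariance.

\begin{lemma}
\label{pw}
Let $|V|\le\delta_2/|x|$, and let $E$ be as in Lemma \ref{iter}. Then
\[
|E(x,s)|\le C\big(1+\sqrt s/|x|\big)^{1/2}\CE(|x|+\sqrt s)\qquad\text{a.e.}
\]
In particular, if the fields \eqref{phi} satisfy $\CE(r)\le\rho(t,s)$ for
$r\ge\sqrt s$, then $C\rho$ is admissible.
\end{lemma}

\begin{proof}
Let $z=(x,s)$ and $d=|x|+\sqrt s$. We apply Lemma \ref{iter} at the base point $z$,
where $\omega(R,z)\le C\delta_2\min\{1,R/|x|\}$. Thus
$\int_0^d\omega(R,z)\,dR/R\le C\delta_2(1+\log(d/|x|))$. For $R\ge d$, the cylinder of
radius $R$ at $z$ lies in the cylinder of radius $2R$ at the origin. Letting $r\to0$
in \eqref{gron}, we obtain the bound at Lebesgue points.

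For the last assertion, use
$\langle u\cdot\nabla u,\varphi\rangle=-\frac12\int u\otimes u:E$ and Hardy's
inequality in the form $\int|u|^2/|x|\le C\|u\|_2\|\nabla u\|_2$.
\end{proof}

Now assume \eqref{inv} with $\delta\le\delta_2$. Let $X$ and $X_0$ be the Banach
spaces of $\Sy$-valued functions with norms
\[
\|E\|_X=\sup_{r>0}\frac{[E]_r}{\max\{r^{1/2},r^{-1/2}\}},\qquad
\|F\|_{X_0}=\sup_{r>0}\frac{[F]_r}{r^{1/2}} .
\]
Summing \eqref{potB} over dyadic scales and using \eqref{potA}, we see that
$E\mapsto\CR_1(EV)$ has norm at most $C\delta$ on $X$. In the same way,
\[
F\mapsto\CR_0(FV):=\CR_1(FV)-\int_{Q_1}k(0;\zeta)FV\,d\zeta
\]
has norm at most $C\delta$ on $X_0$. So for each $A\in\Sy$ there is a unique
$E_A\in X$ with
\[
E_A=A+\CR_1(E_AV),\qquad\text{and}\qquad\|E_A-A\|_X\le C\delta|A| .
\]

The fields $E_A$ are exactly those $E\in X$ for which $E-\CR_1(EV)$ is constant. By
\eqref{inv}, this finite-dimensional space is invariant under parabolic dilations.
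More precisely, \eqref{potB} gives for $\ell\le1$
\begin{equation}
E_A(\ell x,\ell^2s)=E_{A(\ell)}(x,s),\qquad
A(\ell)=A+\int_{Q_1\setminus Q_\ell}k(0;\zeta)E_AV\,d\zeta .
\label{Aell}
\end{equation}
Dilations therefore act on $\Sy$ as a continuous one-parameter group. We define
$\Lambda$ by
\[
E_A(\ell x,\ell^2s)=E_{\ell^{-\Lambda}A}(x,s)\qquad(\ell>0).
\]
The map $\Lambda$ commutes with $A\mapsto OAO^T$ for each orthogonal symmetry $O$ of $V$.

By \eqref{Aell}, $\|\ell^{-\Lambda}-I\|\le C\delta$ for $1/2\le\ell\le1$. Taking
logarithms, we get $\|\Lambda\|\le C\delta\le1/4$ and
\[
(\log2)\Lambda A=\int_{Q_1\setminus Q_{1/2}}k(0;\zeta)AV\,d\zeta+O(\delta^2|A|).
\]
The measure $k(0;\zeta)AV\,d\zeta$ is dilation invariant. So we may integrate over
$\{1/4<\sigma<1\}$ instead, and this gives \eqref{first}. We also note that
\begin{equation}
\Theta(t/s)\le\Theta(t)\max\{1,s^{-1/8}\}.
\label{Theta}
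\end{equation}

\begin{lemma}
\label{expand}
Let $A_0\in\Sy$ and $\|E_0\|_{L^2}+\|E_0-A_0\|_{X_0}+|A_0|\le1$. Then the unique
solution $E\in L^2$ of $E=E_0+k*(EV)$ has the form
\[
E=E_A+F,\qquad\|F\|_{X_0}\le C,\qquad|A-A_0|\le C\delta,
\]
where $A$ depends linearly on $(E_0,A_0)$. Moreover, $\|E\|_{L^2}\le C$ and
$[E]_r\le C\Theta(r^{-2})$ for all $r>0$.
\end{lemma}

\begin{proof}
We have $k*(EV)=\CR_1(EV)+\int_{\zeta\notin Q_1}k(0;\zeta)EV\,d\zeta$. By \eqref{two}
the last term is at most $C\delta\|E\|_{L^2}$. So $E\mapsto k*(EV)$ has norm at most
$C\delta$ on $X\cap L^2$, and $\|E\|_{X\cap L^2}\le C$.

Solve $F=E_0-A_0+\CR_0(FV)$ in $X_0\subset X$. Then $E-F=A+\CR_1((E-F)V)$ with
\[
A=A_0+\int_{\zeta\notin Q_1}k(0;\zeta)EV\,d\zeta+\int_{Q_1}k(0;\zeta)FV\,d\zeta .
\]
Hence $E-F=E_A$ and $|A-A_0|\le C\delta$. For $r\le1$ we have
$[E_A]_r=[E_{r^{-\Lambda}A}]_1\le C\Theta(r^{-2})$. For $r\ge1$ we use the $L^2$ bound.
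\end{proof}

Write $\psi_t=t^{-n/4}\psi(\cdot/\sqrt t)$, and let $E^{(t)}$ be the field \eqref{phi}
belonging to $t$ and $\psi_t$. By \eqref{inv},
$E^{(t)}(x,s)=E^{(1)}(x/\sqrt t,s/t)$. Up to a constant factor, Lemma \ref{expand}
applies to $E^{(1)}$ with $A_0=De^{2\Delta}\psi(0)$. We obtain a linear map
$\psi\mapsto A_\psi$ with $|A_\psi-De^{2\Delta}\psi(0)|\le C\delta\|\psi\|_2$ and
\begin{equation}
\big[E^{(t)}-E_{t^{\Lambda/2}A_\psi}\big]_r\le C(r/\sqrt t)^{1/2},\qquad
[E^{(t)}]_r\le C\Theta(t/r^2).
\label{exp}
\end{equation}

The map $\psi\mapsto De^{2\Delta}\psi(0)$ is onto $\Sy$. Indeed, if $A\in\Sy$ is
orthogonal to its range, then $A\xi$ is parallel to $\xi$ for all $\xi$, so $A=0$.
For small $\delta$ it follows that $\psi\mapsto A_\psi$ is onto as well.

\begin{proof}[Proof of Theorem \ref{exact}]
\emph{Assertion 1.} By \eqref{exp}, $\CE(r)\le C\Theta(t/s)$ for $r\ge\sqrt s$. Lemma
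\ref{pw} and \eqref{Theta} show that $C\Theta(t)\max\{1,s^{-1/8}\}$ is admissible. We
conclude by \eqref{rate} and Proposition \ref{refined}.

\medskip\noindent\emph{Assertion 2, the linear flow.} Let $h=\Delta f$ with
$f\in C^\infty_{0,\sigma}$, and let $t\ge1$. Since
$\frac d{ds}\langle h,\varphi\rangle=a(s;h,\varphi)$,
\[
\langle h,\varphi(0)\rangle
=\int_0^1\big[\langle h,\varphi\rangle-(1-s)a(s;h,\varphi)\big]ds=\iint G_h:E^{(t)},
\]
where
\[
G_h=\big\{-\tfrac12Df-(1-s)\big(\tfrac12Dh-h\otimes V\big)\big\}1_{\{s<1\}} .
\]
The field $G_h$ belongs to $L^2$ and has bounded support. We impose the $\dim\Sy$
linear conditions
\begin{equation}
\iint G_h:E_A=0\qquad(A\in\Sy).
\label{moment}
\end{equation}
Then \eqref{exp} gives $\langle h,\varphi(0)\rangle=O(t^{-1/4})$, uniformly in $\psi$.
By \eqref{dual} and Lemma \ref{split}, $\|T(t,0)h\|_2=O(t^{-n/4-3/4})$.

\medskip\noindent\emph{Assertion 2, the nonlinear flow.} We complexify $\Sy$ and $\psi$.
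Choose an eigenvalue $\lambda$ with $\operatorname{Re}\lambda=\mu$ and a Jordan chain of
length $m+1$ for it. This gives a unit eigenvector $A_*$ and a matrix $A$ such that
\[
\vartheta(t)^{-1}t^{\Lambda/2}A\to A_*,\qquad
\vartheta(t):=t^{\lambda/2}(\log\sqrt t)^m .
\]
Choose $\psi$ with $A_\psi=A$; its size is immaterial. By \eqref{exp},
\begin{equation}
\vartheta(t)^{-1}E^{(t)}\to E_*:=E_{A_*}\qquad\text{in }L^2(Q_r)\text{ for every }r.
\label{conv}
\end{equation}

We have $|\vartheta(t)|\simeq\Theta(t)$. By Lemma \ref{pw} and \eqref{Theta}, the fields
$\vartheta(t)^{-1}E^{(t)}$ are bounded for large $t$ by a multiple of
\[
\Phi(x,s)=(1+\sqrt s/|x|)^{1/2}\max\{1,s^{-1/8}\}.
\]
Also $[E_*]_r\le Cr^{-\mu}$ with $0\le\mu\le1/4$. So Lemma \ref{pw} gives
$|E_*|\le C\Phi$, with $C$ independent of $V$.

Let $u$ be a weak solution with \eqref{SEI} and $u_0=\eta h$, where $\eta$ is small.
The function $\Phi|u|^2$ is integrable by Hardy's inequality, \eqref{NY} and
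\eqref{unif}. Thus \eqref{low} and dominated convergence give
\[
\frac{t^{\frac n4+\frac12}}{\vartheta(t)}\langle e^{t\Delta}w(t),\psi_t\rangle
\to\frac12I(u),\qquad I(u):=\int_0^\infty\!\!\int u\otimes u:E_*\,dx\,ds .
\]
If \eqref{moment} holds and $I(u)\ne0$, we obtain the lower bound of assertion 2. The
upper bound follows from assertion 1.

\medskip\noindent\emph{Assertion 2, choice of $h$.} It remains to find, when $\delta$ is
small, a field $h$ with \eqref{moment} such that $I(u)\ne0$ for all small $\eta$ and all
such solutions $u$. Suppose this is impossible for flows $V_j$ with $\mu\ge0$ and
$\sup|x||V_j|\to0$. We may assume that their unit eigenvectors $A_{*,j}$ converge to
some $A_*$. After multiplication by a phase and a rotation of coordinates, we may also
assume $\operatorname{Re}(A_*)_{22}>0$. For $h=\Delta f$ put
\[
q(h)=\operatorname{Re}\int_0^\infty\!\!\int e^{s\Delta}h\cdot A_*e^{s\Delta}h\,dx\,ds
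=\frac12\sum_i\operatorname{Re}\langle\partial_if,A_*\partial_if\rangle .
\]
Let $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$ and take
$f=\nabla^\perp(g\sin Lx_1)$, with $g$ in a fixed subspace of $C_0^\infty$ of dimension
$\dim\Sy+1$. As $L\to\infty$,
\[
L^{-4}q(h)\to\tfrac14\operatorname{Re}(A_*)_{22}\|g\|_2^2,
\]
uniformly for $\|g\|_2=1$. So for large $L$ the form $q$ is positive definite on a
space $Z$ of such fields $h$, of dimension $\dim\Sy+1$.

By counting dimensions, there are unit vectors $h_j\in Z$ satisfying \eqref{moment} for
$V_j$. We may assume $h_j\to h\ne0$. By our supposition there are $\eta_j\to0$ and
solutions $u_j$ with data $\eta_jh_j$ and $I(u_j)=0$.

The fields $U_j=u_j/\eta_j$ are bounded in the energy class. Testing with a backward
heat flow shows that $U_j(t)\rightharpoonup e^{t\Delta}h$ for each $t$. By \eqref{SEI}
and lower semicontinuity of the dissipation,
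\[
\limsup_j\|U_j(t)\|_2^2\le\|h\|_2^2-2\int_0^t\|\nabla e^{s\Delta}h\|_2^2\,ds
=\|e^{t\Delta}h\|_2^2 .
\]
So the convergence is strong. By \eqref{unif} and Hardy's inequality, the integral of
$\Phi|U_j|^2$ over $\{s<1/N\}\cup\{s>N\}\cup\{|x|<1/N\}$ tends to zero as $N\to\infty$,
uniformly in $j$. On the complement, the fields $E_{*,j}$ are uniformly bounded and
converge to $A_*$ locally in measure. Hence
$0=\eta_j^{-2}\operatorname{Re}I(u_j)\to q(h)>0$, a contradiction.

\medskip\noindent\emph{Assertion 3.} We may assume $\gamma\le1/2$. Let $E$ be the field
\eqref{phi} for $\widetilde V$, and let $\mathcal G$ be the inverse of
$E\mapsto E-k*(EV)$ on $L^2$. By \eqref{IE},
\[
E=\mathcal GE_0+\sum_{R\in2^{\mathbb Z}}\mathcal G(k*f_R),\qquad
f_R=E(\widetilde V-V)1_{Q_R\setminus Q_{R/2}} .
\]
By \eqref{exp}, $[\mathcal GE_0]_r\le C\sup\Theta$. Lemma \ref{pw} gives
$|E|\le C(R/|x|)^{1/2}\CE(R)$ on $Q_R\setminus Q_{R/2}$. Since $1+2\gamma<n$,
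\[
N_R:=R^{-\frac{n+2}2}\big\||x|f_R\big\|_{L^2}\le C\min\{\delta_2,KR^{-\gamma}\}\CE(R).
\]
Rescale $R$ to $1$, and apply \eqref{two} and Lemma \ref{pot} with $|x|^{-1}$ and
$|x|f_R$ in place of $V$ and $E$. They show that $k*f_R$ satisfies the hypothesis of
Lemma \ref{expand} up to the factor $CN_R$, with $A_0=\int k(0;\zeta)f_R\,d\zeta$. Here
we use that $k*f_R-A_0=\CR_rf_R$ for $r\le1/2$. Consequently
\[
[E]_r\le C\sup\Theta\,\Big(1+K\sum_{R\ge r}R^{-\gamma}\CE(R)\Big)
+C\delta_2\sum_{R<r}(R/r)^{\frac{n+2}2}\CE(R).
\]
By \eqref{gron} the last term is at most $C\delta_2\CE(r)$.

The quantity $S=\sup_{r\ge r_0}\CE(r)$ is finite, since $E\in L^2$. Take $\delta_2$
small depending on $n$, and then $r_0$ large independently of $t$ and $\psi$. We
obtain $S\le C'+S/2$, with $C'$ independent of $t$ and $\psi$. By \eqref{gron},
$\CE(r)\le C''\max\{1,r^{-1/4}\}$ for all $r$. Lemma \ref{pw} and Proposition
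\ref{refined} with constant $\Omega$ complete the proof.
\end{proof}

\begin{remark}
If $\mu>0$, the estimate $\|T(t,s)P\dv F\|_1\le C(t-s)^{-1/2}\|F\|_1$, left open in
\cite[(1.8)]{HS}, is false. Together with the $L^1$-$L^2$ decay of $T(t,s)$ it would
give, by duality, $|E^{(t)}(x,s)|\le C$ for $s\le t/2$. This contradicts \eqref{conv}.
\end{remark}

\section{Examples}
\label{ex}

Let $\av$ denote the mean over the unit sphere. Integrating $k$ in time gives the
strain of the steady Stokes kernel:
\[
\int_0^\infty k(x,\tau)f\,d\tau
=\frac1{|S^{n-1}|}\Big(I-n\frac{x\otimes x}{|x|^2}\Big)\frac{x\cdot f}{|x|^n}
\qquad(f\in\R^n).
\]
Let $f(y)$ be time-independent and homogeneous of degree $-1$. By dilation invariance,
$Q_1\setminus Q_{1/2}$ may be replaced by $\{1/4<\sigma<1\}$ or by $\{1/2<|y|<1\}$ in the
following integral. Thus, for $A\in\Sy$,
\begin{equation}
\begin{split}
\frac1{\log2}\,A:\int_{Q_1\setminus Q_{1/2}}k(0;\zeta)f\,d\zeta
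&=2A:[De^\Delta Pf](0)\\
&=n\av\big[(y\cdot Ay)(y\cdot f)\big].
\end{split}
\label{sphere}
\end{equation}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{Assertion 1.} Consider first $V=\nu W$. It is invariant under $O(n-1)$, and the
multiples of $B$ are the only invariant elements of $\Sy$. So $B$ is an eigenvector of
$\Lambda$. We have
\[
\av\big[(y\cdot By)|By|^2\big]=\frac{2\operatorname{tr}B^3}{n(n+2)},\qquad
\av\big[(y\cdot By)^3\big]=\frac{8\operatorname{tr}B^3}{n(n+2)(n+4)},
\]
and $\operatorname{tr}B^3=(n-2)|B|^2$. By \eqref{first} and \eqref{sphere}, the
eigenvalue is
\[
\frac{n\nu}{|B|^2}\av\big[(y\cdot By)\{(n-2)|By|^2+2(y\cdot By)^2\}\big]+O(\nu^2)
=\frac{2n(n-2)}{n+4}\nu+O(\nu^2).
\]

The self-similar solution is obtained by the usual contraction in the norm
$\sup(|x|+\sqrt t)|V(x,t)|$. This uses $|e^{t\Delta}W|\le C(|x|+\sqrt t)^{-1}$,
\eqref{oseen} and
\[
\int_0^t\!\!\int(|x-y|+\sqrt{t-s})^{-n-1}(|y|+\sqrt s)^{-2}dy\,ds
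\le C(|x|+\sqrt t)^{-1}.
\]
By uniqueness it is self-similar and invariant under $O(n-1)$. Its profile is
$U=\nu e^\Delta W+O(\nu^2/|x|)$. Homogeneity gives
\[
[De^{\Delta}P(Be^\Delta W)](0)=[De^{2\Delta}P(BW)](0)=\tfrac12[De^\Delta P(BW)](0).
\]
So the first order term of the eigenvalue is half the previous one.

In both cases $\mu/2\ge\frac3{14}\nu-O(\nu^2)>\nu/8$. Theorem \ref{exact}(2) provides $u_0$.

\medskip\noindent\emph{Assertion 2.} Under the group $O(2)$ fixing $e_3$, the space $\Sy$
splits into three inequivalent, absolutely irreducible subspaces. They are generated by
the quadratic forms $3x_3^2-r^2$, $2x_1x_3$ and $x_1^2-x_2^2$, and have dimensions
$1,2,2$. So $\Lambda$ acts on them by real scalars $\lambda_0,\lambda_1,\lambda_2$.

We use two observations. First, let $f$ be time-independent with $|f|\le C/r$, and let
$\phi$ be a solenoidal Lipschitz solution of $-\Delta\phi+\nabla p=f$. Then
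$D\phi-\CR_1f$ is constant. Indeed, $\CR_1f$ is, up to a constant, the strain of the
steady Stokes potential of $f$. The difference is thus a polynomial by Liouville's
theorem, and it belongs to $X$. Second, if $\phi$ is solenoidal and homogeneous of degree
one, then $\chi=x\cdot\phi$ satisfies
\begin{equation}
x\cdot\Delta\phi=\Delta\chi,\qquad(D\phi)x=\nabla\chi .
\label{chi}
\end{equation}

We expand $U=\nu V_1+\nu^2V_2+O(\nu^3/r)$, where
\[
V_1=\frac2r(e_3+ce_r),\qquad V_2=\frac2r\big(ce_3+(2c^2-1)e_r\big).
\]
The field $V_1$ is even and $k$ is odd. Let $\phi$ be the steady Stokes potential of $AV_1$,
normalized by $\phi(0)=0$ and taken as a principal value at infinity. It is even and
homogeneous of degree one, and its pressure is homogeneous of degree zero. By
\eqref{chi}, $\chi=x\cdot\phi$ is the unique odd solution, homogeneous of degree two, of
\[
-\Delta\chi=Ax\cdot V_1 .
\]
In $X$ we have $E_A=A'+\nu D\phi+O(\nu^2)$, with a constant $A'=A+O(\nu)$. We insert
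this into \eqref{Aell} with $\ell=1/2$. The term $\nu A'V_1$ contributes zero by parity.
Put $q=x\cdot Ax$. If $\Lambda A=\lambda A$, then \eqref{sphere} and \eqref{chi} give
\[
\lambda|A|^2=3\nu^2\av[q\,\Psi]+O(\nu^3),\qquad\Psi:=Ax\cdot V_2+V_1\cdot\nabla\chi .
\]
In the two relevant cases $|A|^2=2$ and $\av[q^2]=4/15$, and direct calculation gives
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
q&\chi&\Psi\text{ on }r=1&\av[q^2c^2]&\av[q\Psi]\\ \hline
2x_1x_3&-\frac56x_1r+\frac23x_1x_3^2/r&q(\frac{14}3c^2-\frac{13}6)&\frac4{35}&-\frac2{45}\\
x_1^2-x_2^2&\frac13x_3q/r&q(\frac{14}3c^2-\frac43)&\frac4{105}&-\frac8{45}
\end{array}
\]
This proves \eqref{landau-ev}.

It remains to show that $0$ is an eigenvalue. For functions $g(c)$ put
$\mathcal Lg=(\Delta+U\cdot\nabla)(r^2g)$. With $z=\nu^{-1}-c$ and $b=\nu^{-2}-1$,
\[
\mathcal Lg=(1-c^2)g''-2cg'+\frac{2(1-c^2)}zg'+\Big(2+\frac{4b}{z^2}\Big)g .
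\]
Substitution gives $\mathcal L(z^2)=6b$ and $\mathcal L(3-2b\nu/z)=6$. So there is a
smooth $g\not\equiv0$ with $\av g=0$ and $\mathcal Lg$ constant.

Solve $\Delta_{S^2}\xi=-3g$ on the sphere and set $\phi=r(ge_r+\nabla_{S^2}\xi)$. This
field is solenoidal and homogeneous of degree one, and $x\cdot\phi=r^2g$. The field
$\Delta\phi+(D\phi)U$ is homogeneous of degree $-1$ and axisymmetric without swirl. By
\eqref{chi}, its scalar product with $x$ is the constant $\mathcal Lg$. It is therefore
the gradient of $(\mathcal Lg)\log r+p(c)$ for some $p$.

By the first observation, $D\phi=E_A$ for some $A$, and $A\neq0$ by \eqref{chi}. Since
$D\phi$ is dilation invariant, $\Lambda A=0$. As $\lambda_1,\lambda_2<0$, we conclude that
$\lambda_0=0$. Thus $\mu=m=0$ and $\Theta$ is bounded. Theorems \ref{main} and
\ref{exact} give the remaining claims.

\medskip\noindent\emph{Assertion 3.} Take $0\le\theta\in C_0^\infty(1,4)$ with
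$\int e^{-s}\theta(s)\,ds=1$, and set
\[
V(x,s)=\nu\sum_{j\ge0}\theta(4^{-j}s)\,
\nabla^\perp\Big[\frac{2^j\sin(2^{-j}x_1)}{(|x|^2+4^j)^{1/2}}\Big].
\]
This field is smooth and solenoidal, and $|V|\le C\nu/(1+|x|)$. Fix
$\psi\in C^\infty_{0,\sigma}$ with $\|\psi\|_2\le1$ and
$H:=(De^{2\Delta}\psi)_{22}\not\equiv0$. Let $\varphi,E,E_0$ be given by \eqref{phi} and
\eqref{IE} for $\psi_t$. Then $E_0(x,s)=(De^{(2-s/t)\Delta}\psi)(x/\sqrt t)$ for $s<t$.
Consider the norm
\[
\|E\|_*=t^{\frac12-\frac n4}\Big\||x|^{-1}\sup_s|E(x,s)|\Big\|_2 .
\]
We have $\int_0^\infty|k(x,\tau)|\,d\tau\le C|x|^{1-n}$, and Hardy's inequality gives
$\||x|^{-1}(|x|^{1-n}*f)\|_2\le C\|f\|_2$. Hence $\|k*(EV)\|_*\le C\nu\|E\|_*$. Since
$\|E_0\|_*\le C$, the Neumann series for \eqref{IE} gives $\|E-E_0\|_*\le C\nu$.

Choose a real Schwartz function $g$ with compact spectrum and $\int gH|y|^{-1}dy=2$. For
an integer $J\ge0$ put
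\[
h=\sum_{j=0}^J4^{-j}h_j,\qquad
h_j=t^{-n/4}\nabla^\perp\big[2^j\sin(2^{-j}x_1)\,g(x/\sqrt t)\big].
\]
If $t$ is large depending on $J$, then $\|h_j\|_2\le C$ and $h_j$ has spectrum in
$\{2^{-j-1}\le|\xi|\le2\}$. Therefore, with $C$ independent of $J$,
\begin{equation}
\|e^{s\Delta}h\|_2\le\frac C{1+s},\qquad\int_0^\infty\|e^{s\Delta}h\|_2\,ds\le C(J+1).
\label{hbound}
\end{equation}
Duhamel's formula gives
\[
\langle h,\varphi(0)\rangle=\langle e^{t\Delta}h,\varphi(t)\rangle
+\int_0^t\langle e^{s\Delta}h,EV\rangle\,ds .
\]
We multiply by $t^{1/2-n/4}$ and let $t\to\infty$. The first term tends to zero
exponentially. By \eqref{hbound}, replacing $E$ by $E_0$ in the integral causes an error
of at most $C\nu^2(J+1)$.

Fix $s\in(4^i,4^{i+1})$ and write $y=x/\sqrt t$. Up to errors which tend to zero in
$L^2$, we have
\begin{align*}
e^{s\Delta}h_j&=e^{-4^{-j}s}\,t^{-n/4}\cos(2^{-j}x_1)\,g(y)\,e_2,\\
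t^{\frac12-\frac n4}(E_0V)\cdot e_2
&=\nu\,\theta(4^{-i}s)\,t^{-n/4}\cos(2^{-i}x_1)\,H(y)/|y| .
\end{align*}
By the Riemann-Lebesgue lemma, the pairing of $e^{s\Delta}h_j$ with
$t^{1/2-n/4}E_0V$ tends to $\nu e^{-4^{-j}s}\theta(4^{-j}s)$. Dominated convergence
shows that the main term tends to $\nu(J+1)$. Since
$|\langle h,\varphi(0)\rangle|\le t^{n/4+1/2}\|T(t,0)h\|_2$, we conclude for small $\nu$
that
\begin{equation}
t\,\|T(t,0)h\|_2\ge\nu(J+1)/2\qquad\text{for all $t$ large depending on $J$.}
\label{lower}
\end{equation}

Let $Z_\alpha$ be the Banach space of fields in $L^2_\sigma$ with spectrum in
$\{|\xi|\le2\}$ and finite norm $\sup_{s\ge0}(1+s)^\alpha\|e^{s\Delta}h\|_2$. It embeds
in $L^2\cap L^\infty$. For $\alpha=1$ we use \eqref{hbound} and \eqref{lower} with $J$
arbitrarily large. For $\alpha>1$ we use \eqref{lower} with $J=0$, in which case $h$ is
bounded in $Z_\alpha$. In both cases the operators $t^{\min\{\alpha,9/8\}}T(t,0)$,
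$t\ge1$, are not uniformly bounded from $Z_\alpha$ to $L^2$.

By the uniform boundedness principle there is $u_0\in Z_\alpha$, as small as we like,
such that $\|v(t)\|_2$ is not $O(t^{-\min\{\alpha,9/8\}})$. By Theorem \ref{main}(2) with
$\varepsilon=1/8$ and with $u$ and $v$ interchanged, the same is true of $\|u(t)\|_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} W. Borchers and T. Miyakawa, Algebraic $L^2$ decay for Navier-Stokes flows
in exterior domains, Acta Math. 165 (1990), 189--227.

\bibitem{BP} Z. Bradshaw and D. Palmer, Singular stationary Navier-Stokes flows: examples
and stability, arXiv:2606.22291.

\bibitem{BPZ} L. Brandolese, C. F. Perusato and P. R. Zingano, On the topological size of
the class of Leray solutions with algebraic decay, arXiv:2307.10630.

\bibitem{HS} T. Hishida and M. E. Schonbek, Stability of time-dependent Navier-Stokes flow
and algebraic energy decay, Indiana Univ. Math. J. 65 (2016), 1307--1346. Numbering refers
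to arXiv:1412.0204.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Refined asymptotics of the steady Navier Stokes
equation around small Landau solutions, preprint.

\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, Asymptotics of small exterior Navier-Stokes
flows with non-decaying boundary data, Comm. Partial Differential Equations 37 (2012),
1717--1753.

\bibitem{KP} G. Karch and D. Pilarczyk, Asymptotic stability of Landau solutions to
Navier-Stokes system, Arch. Ration. Mech. Anal. 202 (2011), 115--131.

\bibitem{KPS} G. Karch, D. Pilarczyk and M. E. Schonbek, $L^2$-asymptotic stability of mild
solutions to Navier-Stokes system in $\R^3$, arXiv:1308.6667.

\bibitem{KS} A. Korolev and V. \v Sver\'ak, On the large-distance asymptotics of steady
state solutions of the Navier-Stokes equations in 3D exterior domains, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 303--313.

\bibitem{MM} V. Maz'ya and R. McOwen, Differentiability of solutions to second-order
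elliptic equations via dynamical systems, J. Differential Equations 250 (2011), 1137--1168.

\bibitem{MS} T. Miyakawa and M. E. Schonbek, On optimal decay rates for weak solutions to
the Navier-Stokes equations in $\R^n$, Math. Bohem. 126 (2001), 443--455.

\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations,
Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{W} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on
$\R^n$, J. London Math. Soc. (2) 35 (1987), 303--313.

\bibitem{Y} M. Yamazaki, The Navier-Stokes equations in the weak-$L^n$ space with
time-dependent external force, Math. Ann. 317 (2000), 635--675.

\end{thebibliography}

\end{document}
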